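# The Fano Visitor Problem for Algebraic Stacks

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a modification of a smooth stack along a smooth center that enlarges the derived category as a blow-up does, but has no exceptional divisor. Using it, we embed the derived category of every smooth projective variety into that of a smooth Artin stack whose good moduli space is a projective space, and which is isomorphic to that projective space outside codimension two. More generally, every smooth quotient stack with a projective good moduli space has a host of this kind, with a Fano variety in place of the projective space. For quotient stacks and good moduli spaces, this answers Kiem and Lee's version of the Fano visitor problem for Artin stacks. Bondal's original problem and its Deligne–Mumford version are not settled here.

## 1 Introduction

> *Be not forgetful to entertain strangers.* (Hebrews 13:2)

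The derived category of a Fano manifold often contains that of a variety of a very different kind. For example, Bondal and Orlov [6] found every hyperelliptic curve in this way inside an intersection of two quadrics. In 2011, Bondal asked whether every smooth projective variety $Y$ has a *Fano host*, that is, a Fano manifold $X$ with a fully faithful functor $D^b(Y)\to D^b(X)$ (see [2]). Hosts are known for complete intersections [11], for curves [9, 15], for general Enriques surfaces [14, 21], and for several other families. The general case is open.

There are two standard constructions, and each has a drawback. The blow-up of a projective space along $Y$ contains $D^b(Y)$ by a theorem of Orlov [16], but its exceptional divisor usually prevents it from being Fano. The Cayley trick [11, 17] avoids this loss of positivity, but it requires $Y$ to be the zero locus of a regular section of a suitably positive vector bundle.

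Kiem and Lee [12] proposed allowing stacks as hosts. They asked which triangulated categories embed into the derived categories of smooth Deligne–Mumford or Artin stacks with Fano moduli spaces. They went on to study *Fano orbifolds*, the Deligne–Mumford examples with trivial inertia in codimension one, and found many new hosts among them. They left the case of Artin stacks open.

For Artin stacks, we take the moduli space to be the good moduli space of Alper [1]. Unlike a coarse moduli space, it need not separate the points of the stack. This makes the condition in codimension one essential. For instance, the quotient by $\mathbb G_m$ of the deformation to the normal cone of $Y\subset\mathbb P^n$ has good moduli space $\mathbb P^n$, and its derived category contains $D^b(Y)$ by [10, 16]. However, it contains the blow-up as an open substack, so its anticanonical bundle is no more positive than that of the blow-up. We therefore require a *Fano stack*, like a Fano orbifold, to agree with its moduli space in codimension one (Definition 3).

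Our main result is that even this requirement places no restriction on the categories that occur. Every smooth projective variety has a host that is a Fano stack with moduli space $\mathbb P^n$ (Theorem 13). Every smooth quotient stack with a projective good moduli space has a host that is a Fano stack (Theorem 17).

The construction takes the syzygy sheaf of a set of equations of $Y$, which is a vector bundle away from $Y$, and modifies the ambient space so that this bundle extends. The local model is the classical representation of $\mathrm{SL}_{c-1}$ on $c\times(c-1)$ matrices. Its quotient is $\mathbb A^c$, although its null cone has codimension only two. The use of Artin stacks to obtain crepant modifications that no variety can provide goes back to Satriano and Usatine [19]. General semiorthogonal decompositions for stacks with good moduli spaces were found by Špenko and Van den Bergh [20] and by Bu, Pădurariu and Toda [7]. We will not need these results, as our embedding follows from a direct computation.

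### Contents of the paper

Section 2 collects the background material. In Section 3, we construct the modification, which we call the Hilbert–Burch stack, and establish its geometric properties. In Section 4, we show that its derived category contains that of the center. Section 5 contains the main theorems, together with a proof that neither the positive-dimensional stabilizers nor the codimension two can be avoided over a smooth moduli space. Section 6 lists some open problems.

We work over $\mathbb C$. All stacks are algebraic, of finite type, and have affine diagonal. A *quotient stack* is the quotient of an algebraic space by a linear algebraic group. We write $D^b(\mathcal X)$ for the derived category of complexes with bounded coherent cohomology. If $\mathcal X$ is smooth, all such complexes are perfect.

## 2 Background

This section fixes the terminology and states the results that we take from the literature.

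### 2.1 Good moduli spaces and Fano stacks

**Definition 1.** A morphism $\pi:\mathcal X\to\mathcal P$ is *good* if $\pi_*$ is exact on quasi-coherent sheaves and $\mathcal O_{\mathcal P}\to\pi_*\mathcal O_{\mathcal X}$ is an isomorphism. A good morphism to an algebraic space is a *good moduli space*.

Good morphisms are closed under composition. By flat base change, a morphism is good if it becomes good over a smooth cover of its target. The following facts are proved in [1].

**Proposition 2.**

1. *If $G$ is reductive, then $[\operatorname{Spec}R/G]\to\operatorname{Spec}R^G$ and $[\mathbb P(V)^{ss}/G]\to\mathbb P(V)/\!\!/G$ are good moduli spaces.*
2. *A good moduli space morphism is surjective, and its pushforward preserves coherence.*
3. *A morphism of algebraic spaces whose pushforward is exact on quasi-coherent sheaves is affine.*

As in [12], a *Fano variety* is a normal projective variety whose anticanonical divisor is $\mathbb Q$-Cartier and ample.

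**Definition 3.** A *Fano stack* is a smooth connected stack $\mathcal X$ with a good moduli space $\pi:\mathcal X\to X$ such that

1. $X$ is a Fano variety;
2. $\pi$ is an isomorphism over an open subset $X^\circ\subset X$, and the complement of $\pi^{-1}(X^\circ)$ has codimension at least two in $\mathcal X$.

The second condition gives $\omega_{\mathcal X}^{-r}\cong\pi^*\mathcal O_X(-rK_X)$ whenever $rK_X$ is Cartier. Thus a power of the anticanonical bundle of a Fano stack descends to an ample line bundle. The separated Deligne–Mumford Fano stacks are the Fano orbifolds mentioned in the introduction.

### 2.2 Two classical theorems

**Theorem 4** (First fundamental theorem, [22, Theorem 2.6.A]). *Let $F$ be a vector space of dimension $s$. The ring of $\mathrm{SL}(F)$-invariant polynomials on $(F^\vee)^a\times F^b$ is generated by the pairings of a covector with a vector, the determinants of $s$ of the covectors, and the determinants of $s$ of the vectors.*

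**Theorem 5** (Hilbert–Burch, [8, Theorem 20.15]). *Let $A$ be an $(s+1)\times s$ matrix over a regular ring $R$, and let $\delta$ be the row vector of its signed maximal minors. If the entries of $\delta$ generate an ideal of height two, then*
$$0\to R^s\xrightarrow{A}R^{s+1}\xrightarrow{\delta}R$$
*is exact.*

## 3 The Hilbert–Burch stack and its basic properties

We first treat the origin in an affine space, and then globalize.

### 3.1 The local model

Fix an integer $c\ge3$, and set
$$s=c-1,\qquad F=\mathbb C^s,\qquad G=\mathrm{SL}(F),\qquad M=\operatorname{Hom}(F,\mathbb C^c),\qquad R=\mathcal O(M).$$
A point of $M$ is a matrix $A$ with rows $a_1,\dots,a_c\in F^\vee$. Its signed maximal minors
$$\delta_i=(-1)^i\det(a_1,\dots,\widehat{a_i},\dots,a_c)$$
satisfy $\sum_i\delta_ia_i=0$ and define a $G$-invariant morphism $\delta:M\to\mathbb A^c$. Let $N=\operatorname{Spec}\bar R$ be its fiber over the origin, so that $\bar R=R/(\delta_1,\dots,\delta_c)$.

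**Lemma 6.** *Let $x_1,\dots,x_c$ be the coordinates of $\mathbb A^c$.*

1. *The subscheme $N\subset M$ has codimension two, and there is a $G$-equivariant exact sequence*
$$0\to F\otimes R\xrightarrow{A}R^c\xrightarrow{\delta}R\to\bar R\to0.\tag{1}$$
2. *The morphism $M\setminus N\to\mathbb A^c\setminus\{0\}$ is a $G$-torsor. The vector bundle associated to the representation $F$ is the kernel of $(x_1,\dots,x_c):\mathcal O^c\to\mathcal O$.*
3. *The morphism $\delta$ identifies $R^G$ with $\mathbb C[x_1,\dots,x_c]$.*

*Proof.*

1. The $c\times s$ matrices of rank less than $s$ form an irreducible subvariety of codimension $c-s+1=2$. Hence Theorem 5 applies.

2. Over the open set $\{x_i\ne0\}$, send $A$ to the pair $(x,B)$, where $x=\delta(A)$ and $B$ is $A$ with the $i$th row deleted. Then $(-1)^i\det B=x_i$. Conversely, given a pair $(x,B)$ satisfying this equation, insert the row $a_i=-x_i^{-1}\sum_{j\ne i}x_ja_j$. Both $x$ and $\delta(A)$ are then linear relations among the rows, and they have the same $i$th entry. Since the rows of $B$ are independent, $x=\delta(A)$. The scheme of such pairs is a $G$-torsor over $\{x_i\neq0\}$, which proves the first claim. The second follows by restricting (1) to $M\setminus N$.

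3. The $\delta_i$ generate $R^G$ by Theorem 4. They are algebraically independent because $\delta$ is dominant. ∎

### 3.2 The global construction

Until the end of Section 4, let $\mathcal P$ be a smooth connected stack, and let $\iota:\mathcal Z\hookrightarrow\mathcal P$ be a smooth closed substack, all of whose components have codimension at least three. We assume that its ideal sheaf $\mathcal I$ admits a surjection $\epsilon:\mathcal E\to\mathcal I$ from a vector bundle, say of rank $m+1$.

**Definition 7.** The kernel of $\epsilon$ restricts to a vector bundle $\mathcal S$ of rank $m$ on $\mathcal P\setminus\mathcal Z$. Let $T$ be the frame bundle of $\mathcal S$, and let $q:T\to\mathcal P$ be the natural map. The *Hilbert–Burch stack* of $\mathcal P$ along $\mathcal Z$ is
$$\mathrm{HB}_{\mathcal Z}(\mathcal P):=\big[\operatorname{Spec}_{\mathcal P}(q_*\mathcal O_T)\,/\,\mathrm{GL}_m\big].$$
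We denote its structure morphism to $\mathcal P$ by $\pi$.

It is not evident that $q_*\mathcal O_T$ is even finitely generated. We prove this by comparing with the local model.

By a *chart* we mean a smooth morphism $U\to\mathcal P$ from an affine scheme, together with

* a smooth morphism $x:U\to\mathbb A^c$, with $c\geq 3$, such that $Z_U:=U\times_{\mathcal P}\mathcal Z$ equals $x^{-1}(0)$;
* a basis of $\mathcal E|_U$ in which $\epsilon=(x_1,\dots,x_c,0,\dots,0)$.

**Lemma 8.** *The charts, together with $\mathcal P\setminus\mathcal Z$, form a smooth cover of $\mathcal P$.*

*Proof.* Let $U\to\mathcal P$ be a smooth morphism from an affine scheme, and let $z\in Z_U$ be a closed point. Both $U$ and $Z_U$ are smooth. After shrinking $U$ around $z$, the ideal of $Z_U$ is therefore generated by functions $x_1,\dots,x_c$ whose differentials are everywhere independent.

Lift the $x_i$ to sections $e_i$ of $\mathcal E|_U$. The $x_i$ are linearly independent in the fiber of $\mathcal I$ at $z$, so the $e_i$ extend to a basis near $z$. By subtracting suitable combinations of the $e_i$ from the remaining basis vectors, we may arrange that those vectors lie in $\ker\epsilon$. ∎

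**Proposition 9.** *Let $U$ be a chart, and put $M_U=U\times_{\mathbb A^c}M$. Then $M_U$ is a smooth affine scheme, and there is an isomorphism of stacks over $U$*
$$U\times_{\mathcal P}\mathrm{HB}_{\mathcal Z}(\mathcal P)\cong[M_U/G].$$

*Proof.* The projection $M_U\to M$ is smooth. Hence $M_U$ is smooth, and the inverse image $N_U=Z_U\times N$ of $N$ has codimension two in it.

Embed $G$ in $\mathrm{GL}_m$ by the representation $F\oplus\mathbb C^{m-s}$, and put
$$W=M_U\times^G\mathrm{GL}_m.$$
This is an étale locally trivial bundle with fiber $M_U$ over the coset space of $G$ in $\mathrm{GL}_m$. The coset space is affine because $G$ is reductive. Thus $W$ is a smooth affine scheme.

The chosen basis of $\mathcal E|_U$ gives a decomposition
$$\mathcal S|_{U\setminus Z_U}\cong\ker(x:\mathcal O^c\to\mathcal O)\oplus\mathcal O^{m-s}.$$
By Lemma 6(2), the frame bundle $T_U=U\times_{\mathcal P}T$ is therefore
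$$T_U\cong(M_U\setminus N_U)\times^G\mathrm{GL}_m.$$
This is an open subscheme of $W$ whose complement has codimension two. As $W$ is smooth, we obtain $\Gamma(T_U,\mathcal O)=\Gamma(W,\mathcal O)$, compatibly with the actions of $\mathrm{GL}_m$.

The formation of $q_*\mathcal O_T$ commutes with flat base change. Consequently,
$$U\times_{\mathcal P}\mathrm{HB}_{\mathcal Z}(\mathcal P)\cong[W/\mathrm{GL}_m]\cong[M_U/G].\qquad∎$$

### 3.3 Basic properties

Write $\mathcal X=\mathrm{HB}_{\mathcal Z}(\mathcal P)$ and $\mathcal N=\mathcal Z\times_{\mathcal P}\mathcal X$. We denote the projections by
$$i:\mathcal N\hookrightarrow\mathcal X,\qquad p:\mathcal N\to\mathcal Z.$$

**Theorem 10.** *The Hilbert–Burch stack has the following properties.*

1. *The morphism $\pi:\mathcal X\to\mathcal P$ is good.*
2. *It is an isomorphism over $\mathcal P\setminus\mathcal Z$, and $\mathcal N$ has codimension two in $\mathcal X$.*
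3. *The morphism $p$ is flat.*
4. *The stack $\mathcal X$ is smooth, connected and of finite type, and has affine diagonal. It is a quotient stack if $\mathcal P$ is.*
5. *If $\mathcal P$ is a Fano stack, then so is $\mathcal X$, with the same good moduli space.*

*Proof.* Over $\mathcal P\setminus\mathcal Z$, the morphism $q$ is a $\mathrm{GL}_m$-torsor, and in particular affine. So $\pi$ is an isomorphism there. Elsewhere we use Proposition 9.

1. The group $G$ is reductive, and $\mathcal O(M_U)^G=\mathcal O(U)\otimes_{\mathbb C[x]}R^G=\mathcal O(U)$ by Lemma 6(3).

2. Over a chart, $\mathcal N$ is the substack $[N_U/G]$ of $[M_U/G]$.

3. Over a chart, $p$ is the projection $Z_U\times[N/G]\to Z_U$.

4. The local descriptions show that $\mathcal X$ is smooth and of finite type. It is connected because it contains $\mathcal P\setminus\mathcal Z$ as a dense open substack. The remaining claims hold because $\mathcal X$ is affine over $\mathcal P\times B\mathrm{GL}_m$.

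5. Let $\mathcal P\to Q$ be the good moduli space, and let $Q^\circ$ be as in Definition 3. By the first claim, $\mathcal X\to Q$ is a good moduli space. It is an isomorphism over $Q^\circ\setminus\mathcal Z$. The complement of the inverse image of this open set is the union of $\mathcal N$ and a subset of $\mathcal P\setminus\mathcal Z$ of codimension at least two. ∎

## 4 The derived category of the Hilbert–Burch stack

Since $p$ is flat and $i$ is a closed embedding, the functor $i_*p^*$ is exact on coherent sheaves. It induces a functor
$$\Phi=i_*p^*:D^b(\mathcal Z)\to D^b(\mathcal X).$$
This is the formula from Orlov's theorem on blow-ups [16], with $\mathcal N$ in the role of the exceptional divisor. We prove that $\Phi$ is fully faithful.

### 4.1 The local computation

We keep the notation of Section 3.1. The assumption $c\ge3$, or equivalently $s\geq2$, is used in the next lemma.

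**Lemma 11.**

1. *The $R^G$-module $(F^\vee\otimes R)^G$ is generated by the rows $a_1,\dots,a_c$.*
2. *We have $\operatorname{Hom}_R(\bar R,\bar R)^G=\mathbb C\cdot\mathrm{id}$, and $\operatorname{Ext}^j_R(\bar R,\bar R)^G=0$ for $j>0$.*
3. *We have $\operatorname{Ext}^j_R(\bar R,R)^G=0$ for all $j$.*

*Proof.* We use throughout that taking $G$-invariants is exact.

1. An element of $(F^\vee\otimes R)^G$ is an invariant polynomial on $(F^\vee)^c\times F$ that is linear in the vector $v\in F$. There is only one vector and $s\ge2$, so no determinants of vectors occur in Theorem 4. The invariant ring is therefore generated by the $\delta_i$ and the pairings $\langle a_i,v\rangle$. Its part of degree one in $v$ is generated over $R^G$ by these pairings.

2. Apply $\operatorname{Hom}_R(-,\bar R)$ to the resolution (1) and take invariants. The groups in question are the cohomology of
$$\bar R^G\xrightarrow{\ 0\ }(\bar R^G)^c\xrightarrow{(a_1,\dots,a_c)}(F^\vee\otimes\bar R)^G.\tag{2}$$
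By Lemma 6(3), $\bar R^G=R^G/(\delta_1,\dots,\delta_c)=\mathbb C$. The last term of (2) is the quotient of $(F^\vee\otimes R)^G$ by the multiples of the $\delta_i$. By the first claim, it is spanned over $\mathbb C$ by $a_1,\dots,a_c$.

   The $a_i$ have degree one, while the $\delta_i$ are homogeneous of degree $s\ge2$. Hence the $a_i$ remain linearly independent in $F^\vee\otimes\bar R$. The second map in (2) is thus an isomorphism.

3. The ring $R$ is regular and $N$ has codimension two, so $\operatorname{Ext}^j_R(\bar R,R)=0$ for $j<2$. By (1), the same holds for $j>2$, and $\operatorname{Ext}^2_R(\bar R,R)$ is the cokernel of
$$(a_1,\dots,a_c):R^c\to F^\vee\otimes R.$$
This map is surjective on invariants by the first claim. ∎

### 4.2 The embedding theorem

**Theorem 12.** *The functors*
$$\Phi:D^b(\mathcal Z)\to D^b(\mathcal X)\qquad\text{and}\qquad L\pi^*:D^b(\mathcal P)\to D^b(\mathcal X)$$
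*are fully faithful. Moreover, $\operatorname{Hom}(\Phi A,L\pi^*B)=0$ for all $A\in D^b(\mathcal Z)$ and $B\in D^b(\mathcal P)$.*

*Proof.* Let $A,B\in D^b(\mathcal Z)$, and put $C=R\mathcal Hom(A,B)$. The functor $\Phi$ is lax monoidal, so evaluation gives a map $\Phi C\otimes^L\Phi A\to\Phi B$, and hence a map $\Phi C\to R\mathcal Hom(\Phi A,\Phi B)$. Apply $R\pi_*$ to it and precompose with the unit
$$\iota_*C\to\iota_*Rp_*p^*C\cong R\pi_*\Phi C.$$
The result is a natural transformation
$$\theta_{A,B}:\iota_*R\mathcal Hom(A,B)\to R\pi_*R\mathcal Hom(\Phi A,\Phi B).$$
On hypercohomology, it induces the maps $\operatorname{Hom}(A,B[j])\to\operatorname{Hom}(\Phi A,\Phi B[j])$ given by $\Phi$. It therefore suffices to prove that $\theta_{A,B}$ is an isomorphism.

The formation of $\theta_{A,B}$ commutes with smooth base change on $\mathcal P$, and both sides vanish away from $\mathcal Z$. By Lemma 8, we may replace $\mathcal P$ by a chart $U$. Both sides are exact functors in each variable. As $Z_U$ is smooth and affine, $D^b(Z_U)$ is generated by $\mathcal O_{Z_U}$ under shifts, cones and direct summands. We may thus assume that $A=B=\mathcal O_{Z_U}$.

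Put $R_U=\mathcal O(U)\otimes_{\mathbb C[x]}R$ and $\bar R_U=\mathcal O(U)\otimes_{\mathbb C[x]}\bar R$. By Proposition 9, $\mathcal X=[\operatorname{Spec}R_U/G]$, and $R\pi_*$ is the functor of $G$-invariants. Since $\mathcal O(U)$ is flat over $\mathbb C[x]$, the $j$th cohomology module of the target of $\theta$ is
$$\operatorname{Ext}^j_{R_U}(\bar R_U,\bar R_U)^G\cong\mathcal O(U)\otimes_{\mathbb C[x]}\operatorname{Ext}^j_R(\bar R,\bar R)^G.$$
By Lemma 11(2), this vanishes for $j\ne0$. For $j=0$, it is the free module over $\mathcal O(U)/(x_1,\dots,x_c)=\mathcal O(Z_U)$ generated by the identity. As $\theta$ sends $1$ to the identity, it is an isomorphism.

The same reductions, with Lemma 11(3) in place of Lemma 11(2), show that $R\pi_*R\mathcal Hom(\Phi A,L\pi^*B)=0$ for $B\in D^b(\mathcal P)$. Finally, the local description gives $R\pi_*\mathcal O_{\mathcal X}=\mathcal O_{\mathcal P}$, so $L\pi^*$ is fully faithful by the projection formula. ∎

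## 5 Fano hosts

By Theorems 10 and 12, finding a host comes down to finding a closed embedding into a suitable Fano stack.

### 5.1 Smooth projective varieties

**Theorem 13.** *Let $Y$ be a smooth projective variety of dimension $d$, and let $n\ge\max(2d+1,\,d+3)$. Then there is a Fano stack $\mathcal X$ with good moduli space $\mathbb P^n$ such that $D^b(Y)$ is equivalent to an admissible subcategory of $D^b(\mathcal X)$. Moreover, $\mathcal X$ is a quotient stack, and $\omega_{\mathcal X}^{-1}$ is the pullback of $\mathcal O(n+1)$.*

*Proof.* Embed $Y$ in $\mathbb P^n$, where it has codimension at least three. Its ideal sheaf is a quotient of a sum of line bundles, so we may form $\mathcal X=\mathrm{HB}_Y(\mathbb P^n)$. Theorem 10 gives the geometric assertions, and Theorem 12 gives the embedding.

By Proposition 2(2), the total Ext group between any two objects of $D^b(\mathcal X)$ is finite dimensional. The category $D^b(Y)$ is saturated [4, 5], and a saturated subcategory of such a category is admissible [4]. ∎

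The theorem applies equally to any triangulated subcategory of $D^b(Y)$.

**Corollary 14.** *The bounded derived category of any finite-dimensional algebra of finite global dimension embeds into the derived category of a Fano stack whose moduli space is a projective space. There are Fano stacks with moduli space $\mathbb P^5$ whose derived categories contain phantom subcategories.*

*Proof.* The derived category of such an algebra embeds into that of a smooth projective variety by [18]. Smooth projective surfaces with phantom subcategories exist by [3, 13]. ∎

### 5.2 Quotient stacks

For a general visitor, we replace $\mathbb P^n$ by a quotient of a projective space. This takes two lemmas in geometric invariant theory.

**Lemma 15.** *Let $\mathcal Y$ be a quotient stack with a projective good moduli space $Y$. Then there are a group $H=\mathrm{SL}_r$, a representation $V$ of $H$, and a closed embedding $\mathcal Y\hookrightarrow[\mathbb P(V)^{ss}/H]$.*

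*Proof.* Every linear algebraic group embeds in some $H=\mathrm{SL}_r$, so we may write $\mathcal Y=[P/H]$ for an algebraic space $P$. The morphism $P\to\mathcal Y$ is affine and $\mathcal Y\to Y$ is good. By Proposition 2(3), $P\to Y$ is affine.

Choose an ample line bundle $L$ on $Y$ and sections $y_0,\dots,y_n$ without common zeros. We use the same notation for their pullbacks to $P$. Each open set $P_j=\{y_j\neq0\}\subset P$ is affine and of finite type. After replacing $L$ and the $y_j$ by a common power, we may assume that each $\mathcal O(P_j)$ is generated by finitely many functions of the form $\sigma/y_j$, with $\sigma\in\Gamma(P,L)$.

Let $V^\vee\subset\Gamma(P,L)$ be a finite-dimensional subrepresentation containing all these $\sigma$ and all the $y_j$. Let $S\subset\bigoplus_{a\ge0}\Gamma(P,L^a)$ be the graded subalgebra that it generates, and put $\bar P=\operatorname{Proj}S\subset\mathbb P(V)$. By construction, $S[y_j^{-1}]_0=\mathcal O(P_j)$. Hence $P$ is the open subscheme of $\bar P$ on which some $y_j$ is nonzero. The $y_j$ are invariant, so $P\subset\mathbb P(V)^{ss}$.

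Conversely, let $f$ be a homogeneous invariant polynomial of positive degree on $V$. Its image in $S$ is invariant, and so lies in $\bigoplus_{a\geq0}\Gamma(Y,L^a)$. This ring is finite over $\mathbb C[y_0,\dots,y_n]$. Thus the image of $f$ satisfies a homogeneous monic equation whose lower coefficients are forms of positive degree in the $y_j$. It follows that $f$ vanishes on $\bar P\setminus P$. Therefore $P=\bar P\cap\mathbb P(V)^{ss}$. ∎

**Lemma 16.** *Let $V$ be a representation of $H=\mathrm{SL}_r$. Put*
$$V'=V\oplus\mathbb C^2\oplus\mathrm{Mat}_r\oplus\mathrm{Mat}_r,$$
*where $H$ acts trivially on $\mathbb C^2$ and by left multiplication on matrices. Then $[\mathbb P(V')^{ss}/H]$ is a Fano stack.*

*Proof.* The good moduli space $Q=\mathbb P(V')/\!\!/H$ is a normal projective variety. Write the points of $V'$ as $(v,t_1,t_2,B_1,B_2)$, and put
$$\Omega_{jk}=\{t_j\det B_k\ne0\}\subset\mathbb P(V').$$
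Since $t_j\det B_k$ is invariant, $\Omega_{jk}$ is the inverse image of an open subset of $Q$. The matrix $B_k/t_j$ defines an equivariant map from $\Omega_{jk}$ to $\mathrm{GL}_r$, which is isomorphic to $H\times\mathbb G_m$ as an $H$-variety. So $\Omega_{jk}$ is a trivial $H$-torsor over its image in $Q$.

Let $\Omega$ be the union of the four sets $\Omega_{jk}$. We have shown that the stack is isomorphic to $Q$ over $Q^\circ=\Omega/H$. The complement of $\Omega$ is
$$\{t_1=t_2=0\}\cup\{\det B_1=\det B_2=0\},$$
which has codimension two. This verifies the second condition of Definition 3.

Next, $Q\setminus Q^\circ$ contains no prime divisor $D$. Otherwise $D$ would be cut out by a single equation on some open set meeting it. The quotient map is surjective, so we would obtain a nonempty hypersurface in an open subset of $\mathbb P(V')$ that is disjoint from $\Omega$. This is impossible.

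As $H$ has no nontrivial characters, $\omega_{Q^\circ}^{-1}$ pulls back to $\mathcal O(\dim V')|_\Omega$ with its natural linearization. A positive power of $\mathcal O(\dim V')$ descends to an ample line bundle on $Q$. This line bundle agrees with a positive multiple of $-K_Q$ outside codimension two, and hence everywhere. Thus $Q$ is Fano. ∎

We can now answer the question of Kiem and Lee for quotient stacks.

**Theorem 17.** *For a triangulated category $\mathcal T$, the following are equivalent.*

1. *$\mathcal T$ embeds fully faithfully into $D^b(\mathcal Y)$ for a smooth quotient stack $\mathcal Y$ with a projective good moduli space.*
2. *$\mathcal T$ embeds fully faithfully into $D^b(\mathcal X)$ for a smooth quotient stack $\mathcal X$ whose good moduli space is a Fano variety.*
3. *$\mathcal T$ embeds fully faithfully into $D^b(\mathcal X)$ for a quotient stack $\mathcal X$ that is a Fano stack.*

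*Proof.* The third condition implies the second, and the second implies the first.

Let $\mathcal Y$ be as in the first condition. By Lemmas 15 and 16, it is a closed substack of the Fano stack $\mathcal P=[\mathbb P(V')^{ss}/H]$, of codimension at least $2+2r^2\ge3$. Let $J$ be the homogeneous ideal of $\bar P$ in $\mathbb P(V')$. For large $e$, the equivariant map $J_e\otimes\mathcal O(-e)\to\mathcal O$ defines a surjection from a vector bundle on $\mathcal P$ onto the ideal sheaf of $\mathcal Y$.

We may therefore form $\mathcal X=\mathrm{HB}_{\mathcal Y}(\mathcal P)$. By Theorem 10, it is a quotient stack and a Fano stack. By Theorem 12, $D^b(\mathcal Y)$ embeds into $D^b(\mathcal X)$, and hence so does $\mathcal T$. ∎

### 5.3 Sharpness

The hosts in Theorem 13 have stabilizers of positive dimension, and they differ from $\mathbb P^n$ in codimension exactly two. Both features are forced.

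**Proposition 18.** *Let $\mathcal X$ be a Fano stack whose good moduli space $X$ is smooth, and let $X^\circ$ be as in Definition 3. Suppose either that $\mathcal X$ is Deligne–Mumford, or that the complement of $\pi^{-1}(X^\circ)$ has codimension at least three. Then $\pi:\mathcal X\to X$ is an isomorphism.*

*Proof.* Put $\ell=1$ in the first case and $\ell=2$ in the second. Since $\mathcal X$ and $X$ are smooth, the cotangent complex $\mathbb L_\pi$ is, locally on a smooth atlas, a complex of free modules with at most $\ell+1$ consecutive terms. It is acyclic outside a subset of codimension at least $\ell+1$.

Suppose that it is not acyclic, and localize at a generic point of its support. We obtain a free complex of length at most $\ell$, with homology of finite length, over a regular local ring of dimension greater than $\ell$. By the acyclicity lemma [8, Lemma 20.11], it is a resolution of a nonzero module of finite length. This contradicts the Auslander–Buchsbaum formula. Hence $\mathbb L_\pi=0$, so $\mathcal X$ is Deligne–Mumford and étale over $X$.

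The inertia stack is then étale and affine over $\mathcal X$. The complement of its identity section therefore has open image. This image misses the dense substack $\pi^{-1}(X^\circ)$, so it is empty, and $\mathcal X$ is an algebraic space. By Proposition 2(3), $\pi$ is affine. As $\pi_*\mathcal O_{\mathcal X}=\mathcal O_X$, it is an isomorphism. ∎

## 6 Conclusion

Among smooth quotient stacks with projective good moduli spaces, being Fano places no restriction on the subcategories of the derived category. For smooth projective varieties, it is enough to modify a projective space in codimension two. This does not answer Bondal's question for Fano manifolds, or the question of Kiem and Lee for Fano orbifolds, because our hosts have stabilizers of positive dimension.

### 6.1 Open problems

1. *Larger codimension.* Given a smooth projective variety and an integer $e\ge3$, is there a Fano stack hosting it that agrees with its moduli space outside codimension $e$? By Proposition 18, such a host is either a Fano manifold or has a singular moduli space.

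2. *Smaller stabilizers.* A center of codimension $c$ produces the stabilizer $\mathrm{SL}_{c-1}$. Can one find hosts whose stabilizers have bounded dimension, or are abelian?

3. *The remaining components.* Theorem 12 gives two semiorthogonal subcategories of $D^b(\mathrm{HB}_{\mathcal Z}(\mathcal P))$. It would be interesting to describe their complement explicitly in terms of $\mathcal Z$ and its normal bundle.
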